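\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calP}{\mathcal P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calN}{\mathcal N}
\newcommand{\all}{\mathrm{all}}
\newcommand{\fifo}{\mathrm{fifo}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Var}{Var}

\title{Asymptotic optimality of due-date scheduling\\ under general customer impatience}
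\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scheduling of a critically loaded single-server queue with $I$ classes of impatient customers. Interarrival, service and patience times have general distributions, the last under hazard-rate scaling. The objective is the long-run average of reneging penalties and of delay costs, which need not be convex. We prove that the optimal cost converges to the value of a one-dimensional diffusion control problem, and that a due-date policy is asymptotically optimal. This is done both when each class must be served in order of arrival and when any order is allowed.

For reneging penalties and increasing hazard rates, the result establishes the Brownian approximation proposed by Kim and Ward (2013), and shows that serving each class in order of arrival loses nothing. For other hazard rates, the freedom to choose the order amounts to replacing each cumulative hazard function by its convex minorant.

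\medskip\noindent{\bf AMS subject classifications.} 60K25, 60J60, 93E20, 90B22, 90B36.

\medskip\noindent{\bf Keywords:} heavy traffic, reneging, hazard-rate scaling, minimizing curve, generalized $c\mu$ rule, earliest due date.
\end{abstract}

\section{Introduction}

This article deals with a multiclass queueing control problem (QCP) in heavy traffic whose customers leave if they wait too long. One server attends to $I$ classes. Whenever it is free, a decision-maker (DM) selects a waiting customer for service. She knows the distributions of the patience times, but not their values. Her cost is
\[
\limsup_{T\to\infty}\frac1T\,\E\sum_{i=1}^I\Big[r_iN_i(T)+\int_0^T\langle c_i,\xi_i(t)\rangle\,dt\Big],
\]
where $N_i$ counts the class-$i$ customers who renege and $r_i$ is the penalty for each. The measure $\xi_i(t)$ records the ages of those still waiting, and $c_i$ is an age-dependent delay cost. Section 2 gives the precise definitions.

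Unless patience is exponential, the state of this QCP includes the age of every waiting customer, and an exact solution is out of reach. One therefore looks for a diffusion control problem (DCP) that describes the limit as the load tends to one. We use the hazard-rate scaling of Reed and Ward \cite{RW}, under which the whole patience distribution appears in the limit.

Without reneging, van Mieghem \cite{vM} showed that the generalized $c\mu$ rule is asymptotically optimal for convex delay costs. Ata and Olsen \cite{AO} treated convex--concave costs through their convex hulls. With exponential patience, asymptotic optimality at the diffusion scale was proved by Atar, Mandelbaum and Reiman \cite{AMR} for many servers and by Atar and Lev-Ari \cite{AL} for one server; see also the Brownian analysis of Ata and Tongarlak \cite{AT}. For general patience there is a well-developed theory at the fluid scale, in overload \cite{BR,BRW,LSZZ}. In particular, Bassamboo and Randhawa \cite{BR} found that it can pay to split a class into two groups with different waiting times.

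The work closest to ours is that of Kim and Ward \cite{KW}. They considered the multiclass $GI/GI/1+GI$ queue with long-run average reneging penalties, where the DM chooses which class to serve next. They formulated an approximating DCP, solved it for increasing hazard rates, and tested the resulting policy by simulation. Kim, Randhawa and Ward \cite{KRW} carried out a similar program for many servers. To our knowledge it has remained open whether this DCP gives the limit of the optimal costs, and no policy has been proved asymptotically optimal in this setting for non-exponential patience.

Our main contribution, Theorem \ref{thm}, settles the single-server problem. It requires no monotonicity of the hazard rates and no convexity of the delay costs. It also covers the larger problem in which the DM may serve the customers of a class in any order. That problem has a different limit in general, and Corollary \ref{cor} identifies the difference. The policy we analyze is a due-date policy; we do not analyze the particular implementation suggested in \cite{KW}.

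The approach comes from the study of the generalized $c\mu$ rule under model uncertainty by Cohen and Saha \cite{CS}, which builds on \cite{AS,vM}. There, the cost is bounded from below, path by path, by its minimum over all states with the same workload. A policy that stays on the resulting \emph{minimizing curve} is then optimal however the drift is perturbed, and an a priori estimate shows that the perturbation preserves critical loading on average. In our model the drift is perturbed by reneging, and the same plan works after two changes. First, the DM herself influences the perturbation, so the minimization must credit each reneging customer with the price of the work that is removed. Second, the minimization is over distributions of waiting times, because queue lengths no longer determine the cost.

The proof has three parts. A shooting argument for a first-order equation produces price functions for both bounds. An expansion of a function of the workload then expresses the cost of any reasonable control through these prices. Finally, we cut time into long blocks, on most of which the workload hardly moves. For the lower bound we charge each customer separately within a block. For the upper bound we show that serving the earliest due date reproduces the desired waiting times. Periodic review goes back to Harrison \cite{Har}, the age profile under earliest due date to Doytchinov, Lehoczky and Shreve \cite{DLS}, and the correction of test functions by residual times is used as in \cite{BDM}.

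Section 2 presents the QCP. Section 3 presents and solves the DCP. Section 4 defines the policy and proves the main result.

\subsection{Notation}
We write $[I]=\{1,\dots,I\}$, $\R_+=[0,\infty)$, $\langle g,\xi\rangle=\int g\,d\xi$, and $r_{\min}=\min_ir_i$, and similarly for other minima and maxima. The constant $\kappa$ may change from line to line. It may depend on the model and on the test function and the policy parameters under discussion, but not on $\eps$, $\delta$, $\eta$, the block length $L$ or the block index. A constant $\kappa_L$ may also depend on $L$. We write $\omega(\delta)$ for a deterministic quantity that tends to $0$ as $\delta\to0$ when $L$ is fixed.

\section{The queueing model}

\subsection{The primitives and some fundamental processes}

For $i\in[I]$ let $\{\tau_{i,l}\}_{l\ge1}$ and $\{S_{i,l}\}_{l\ge1}$ be i.i.d.\ sequences of positive random variables with finite fourth moments and with means $1/\la_i$ and $m_i$. Put $\rho_i=\la_im_i$. We assume that
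\[
\sum_i\rho_i=1,\qquad \sigma^2:=\sum_i\la_i\big(\Var S_{i,1}+\rho_i^2\Var\tau_{i,1}\big)>0 .
\]
Fix $\beta_i\in\R$ and let $\beta=\sum_i\rho_i\beta_i$. The systems are indexed by a small $\eps>0$, which we usually suppress, and they start empty. In the $\eps$-th system:
\begin{itemize}
\item the class-$i$ interarrival times are $\eps\tau_{i,l}/(1+\eps\beta_i)$;
\item the $l$-th class-$i$ customer to enter service requires $\eps S_{i,l}$ units of time;
\item the patience time of a class-$i$ customer has hazard rate $\eps h_i(\cdot)$, and the customer reneges if it expires before service begins.
\end{itemize}
All these variables are independent. The load is $1+\eps\beta$. Our time unit is the one in which waiting times are of order one. Setting $n=\eps^{-2}$ and multiplying all times by $\eps$ gives the usual form of the scaling, with rates of order $n$ and hazard rates $h_i(\sqrt n\,\cdot)$.

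Let $A_i(t)$ and $N_i(t)$ be the numbers of class-$i$ customers who have arrived and reneged by time $t$, and let $U(t)$ be the cumulative idle time. Let $\xi_i(t)$ be the measure that puts mass $\eps$ at the age of each waiting class-$i$ customer. Set
\[
X(t)=\sum_im_i\,\xi_i(t)(\R_+),\qquad \Theta(t)=\sum_i\langle h_i,\xi_i(t)\rangle .
\]
Thus $X$ is the \emph{mean work} in the queue, where a class-$i$ customer counts for $\eps m_i$.

Service is non-preemptive. When the server is free, the DM may start any waiting customer or let the server idle. A control is \emph{admissible} if each decision depends only on the past and on independent randomization. In particular, the DM does not know the service or patience times of waiting customers. We denote the admissible controls by $\calA_\all$. Those that serve each class in order of arrival form $\calA_\fifo$.

Let $Y_i(t)$ be the time until the next class-$i$ arrival, and $Y_0(t)$ the remaining time of the current service. We use the filtration generated by the history together with $Y_0,\dots,Y_I$. Each $\tau_{i,l}$ or $S_{i,l}$ is independent of the past at the moment it is revealed, and $N_i$ has intensity $\langle h_i,\xi_i\rangle$. Simultaneous events are processed one at a time. Define the \emph{workload}
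\[
W(t)=X(t)+Y_0(t)-\sum_i(1+\eps\beta_i)\rho_iY_i(t).
\]
Between events, $W$ grows at rate $\eps\beta+\one_{\rm idle}$. It jumps by $\eps(m_i-\rho_i\tau)$ at a class-$i$ arrival and by $\eps(S-m_i)$ at the start of a class-$i$ service, where $\tau$ or $S$ is the newly revealed variable. These jumps are centered, and we denote their sums by $M^A$ and $M^S$. Hence
\begin{equation}\label{W}
W(t)=W(0)+M^A(t)+M^S(t)+\eps\beta t+U(t)-\eps\sum_im_iN_i(t).
\end{equation}

\subsection{The optimization problem}

A reneging class-$i$ customer costs $r_i$, and a waiting one of age $a$ costs $\eps c_i(a)$ per unit time. The cost of a control $u$ and the two values are
\[
J^\eps(u)=\limsup_{T\to\infty}\frac1T\,\E\sum_i\Big[r_iN_i(T)+\int_0^T\langle c_i,\xi_i(t)\rangle dt\Big],\qquad
V^\eps_*=\inf_{u\in\calA_*}J^\eps(u),
\]
for $*\in\{\all,\fifo\}$. The following is assumed throughout.

\begin{assumption}\label{ass}
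For every $i$, $r_i>0$, the functions $h_i,c_i:\R_+\to\R_+$ are continuous, and the limits
\[
h_i(\infty)=\lim_{a\to\infty}h_i(a)\in(0,\infty],\qquad \chi_i=\lim_{a\to\infty}c_i(a)/h_i(a)\in[0,\infty)
\]
exist.
\end{assumption}

We fix $a_0,h_0,K_0>0$ such that $h_i\ge h_0$ and $c_i\le K_0h_i$ on $[a_0,\infty)$ for all $i$. We also put $H_i(a)=\int_0^ah_i$ and $C_i(a)=\int_0^ac_i$.

\begin{remark}
The problem of \cite{KW} corresponds to $\calA_\fifo$ with $c_i\equiv0$. The assumption allows every continuous nondecreasing $h_i\not\equiv0$, with no bound on its growth, together with any linear holding cost. It excludes delay costs $C_i$ that grow faster than $H_i$.
\end{remark}

\section{The limiting problem: a diffusion control problem}

\subsection{The setup}

A \emph{profile} is a tuple $\nu=(\nu_i)_{i\in[I]}$ of finitely supported probability measures on $\R_+$ with $\sum_i\rho_i\int a\,\nu_i(da)=1$. At workload $w$ it prescribes that a fraction $\nu_i(\{a\})$ of class $i$ waits for $wa$ units of time. The normalization is Little's law. Let $\calN_\all$ be the set of all profiles, and $\calN_\fifo$ the set of those in which every $\nu_i$ is a point mass. Both contain the profile $\nu^\circ$ with $\nu_i^\circ=\delta_1$ for all $i$. We fix $*\in\{\all,\fifo\}$ and drop it from the notation when possible.

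The rate at which work reneges and the cost rate are
\[
b_\nu(w)=\sum_i\rho_i\int H_i(wa)\,\nu_i(da),\qquad k_\nu(w)=\sum_i\la_i\int(C_i+r_iH_i)(wa)\,\nu_i(da).
\]
With $p_*=\min_ir_i/m_i$, they satisfy
\begin{equation}\label{bk}
b_\nu(w)\ge h_0(w-a_0),\qquad p_*b_\nu(w)\le k_\nu(w)\le\kappa(1+b_\nu(w)).
\end{equation}

A \emph{rule} is a map $w\mapsto\nu^w$ from $\R_+$ to $\calN_*$ that is constant on each of finitely many intervals covering $\R_+$. Write $b(w)=b_{\nu^w}(w)$ and $k(w)=k_{\nu^w}(w)$. The rule controls the diffusion on $\R_+$ with drift $\beta-b$, variance $\sigma^2$ and reflection at $0$. Its stationary density is
\[
\pi(w)=\pi(0)\exp\Big\{\frac2{\sigma^2}\int_0^w(\beta-b(v))\,dv\Big\}.
\]
The value of the DCP is
\[
V_*=\inf_{\text{rules}}\int_0^\infty k(w)\pi(w)\,dw .
\]
By \eqref{bk}, $\pi$ is well defined and tends to $0$. Since $\sigma^2\pi'/2=(\beta-b)\pi$, every bounded Lipschitz $\varphi$ satisfies
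\begin{equation}\label{parts}
\int_0^\infty\Big(\frac{\sigma^2}2\varphi'+(\beta-b)\varphi\Big)\pi\,dw=-\frac{\sigma^2}2\varphi(0)\pi(0).
\end{equation}
In particular $\int b\pi=\beta+\sigma^2\pi(0)/2$, so that $\beta p_*\le V_*<\infty$.

\subsection{The solution}

For a price $p\in\R$ per unit of work, define the net cost rate of a waiting customer and its integral by
\[
g_i(a;p)=c_i(a)+(r_i-m_ip)h_i(a),\qquad G_i(a;p)=\int_0^ag_i(v;p)\,dv .
\]
Minimizing over the profiles at a given workload leads to
\[
\calH_\nu(w,p)=k_\nu(w)-p\,b_\nu(w)=\sum_i\la_i\int G_i(wa;p)\,\nu_i(da),\qquad
\calH(w,p)=\inf_{\nu\in\calN_*}\calH_\nu(w,p).
\]
Set $\bar p=\infty$ if $*=\fifo$. If $*=\all$, set $\bar p=\min\{(r_i+\chi_i)/m_i:h_i(\infty)=\infty\}$, with $\min\emptyset=\infty$. The next lemma plays the role of the minimizing-curve lemma of \cite{AS,CS}.

\begin{lemma}\label{lemH}
\begin{enumerate}
\item[(a)] $\calH$ is concave and nonincreasing in $p$, and $\calH(0,p)=0$. The function $\calH(\cdot,0)$ is nondecreasing and tends to $\infty$.
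\item[(b)] $\calH$ is finite and continuous on $\R_+\times(-\infty,\bar p)$, and equals $-\infty$ on $(0,\infty)\times(\bar p,\infty)$.
\item[(c)] Let $*=\all$, $R>0$ and $0\le p_1<\bar p$. There are $\kappa$, and $a_\eta$ for each $\eta>0$, with the following property. For all $w\in[0,R]$ and $p\in[0,p_1]$ there is $y\in[-\kappa,\kappa]$ such that $\hat g_i=g_i(\cdot;p)-m_iy$ and $\phi_i=\inf_{a\ge0}\int_0^a\hat g_i$ satisfy
\[
\hat g_i\ge-\kappa\ \text{ on }\R_+,\qquad \hat g_i\ge-\eta\ \text{ on }[a_\eta,\infty),\qquad -\kappa\le\phi_i\le0,
\]
and $\sum_i\la_i\phi_i\ge\calH(w,p)-yw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and \eqref{bk}. For $*=\fifo$, $\calH$ is the minimum of a continuous function over a compact simplex, which gives (b). Let $*=\all$. Then $\calH(w,p)$ is the infimum of $\sum_i\la_i\int G_i(z;p)\mu_i(dz)$ over finitely supported probability measures $\mu_i$ with $\sum_i\rho_i\int z\,\mu_i(dz)=w$. Mixing such measures shows that $\calH$ is convex in $w$.

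Fix $p_1<\bar p$. As $a\to\infty$, $g_i(a;p)$ tends to a finite limit if $h_i(\infty)<\infty$ and to $+\infty$ otherwise, uniformly for $p$ in compact subsets of $(-\infty,p_1]$. Hence $g_i(\cdot;p)\ge-\kappa$ for $p\le p_1$, and
\begin{equation}\label{Hb}
-\kappa w\le\calH(w,p)\le\sum_i\la_iG_i(w;p).
\end{equation}
A finite concave--convex function on a product of open intervals is continuous \cite[Theorem 35.1]{Roc}. Continuity at $w=0$ follows from \eqref{Hb}. If $p>\bar p$, then $G_i(z;p)/z\to-\infty$ for some $i$. Giving $\mu_i$ mass $w/(\rho_iz)$ at a large $z$, and placing all other mass at $0$, shows that $\calH(w,p)=-\infty$.

For (c), let $y$ be the right derivative of $\calH(\cdot,p)$ at $w$. It is bounded, by convexity and \eqref{Hb}. For any $z_1,\dots,z_I\ge0$,
\[
\sum_i\la_iG_i(z_i;p)\ge\calH\Big(\sum_i\rho_iz_i,p\Big)\ge\calH(w,p)+y\Big(\sum_i\rho_iz_i-w\Big).
\]
This gives $\sum_i\la_i\phi_i\ge\calH(w,p)-yw$. Each $\phi_i$ is nonpositive, so each is at least $-\kappa$. Since $\phi_i$ is finite, $\lim_{a\to\infty}\hat g_i(a)\ge0$. The uniform convergence noted above now provides $a_\eta$.
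\end{proof}

\begin{remark}
If $*=\all$ and a profile attains $\calH(w,p)$, then by (c) every positive waiting time $z$ that it assigns to class $i$ satisfies $g_i(z;p)/m_i=y$. These are the equal indices of the generalized $c\mu$ rule, applied to the net costs. For constant $h_i$ and $c_i$ one gets $\calH(w,p)=w\min_i\{(c_i+r_ih_i)/m_i-ph_i\}$, an index of the type found in \cite{AL}. A finite $\bar p$ reflects the fact that the DM can in effect reject customers by leaving them to wait.
\end{remark}

For a function $p$ write
\[
\calD p(w)=\frac{\sigma^2}2p'(w)+\beta p(w)+\calH(w,p(w)).
\]
Let $\calP$ be the set of nonnegative, compactly supported $C^2$ functions on $\R$ with $\max p<\bar p$. Put $P_0=\max_i(r_i+K_0+1)/m_i$. Then
\begin{equation}\label{P0}
g_i(\cdot;p)\le c_i\ \text{ on }\R_+,\qquad g_i(\cdot;p)\le-h_0\ \text{ on }[a_0,\infty),\qquad\text{for }p\ge P_0 .
\end{equation}

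\begin{proposition}\label{prop}
\begin{enumerate}
\item[(a)] $V_*=\sup_{p\in\calP}\inf_{w\ge0}\calD p(w)$.
\item[(b)] For every $\gamma>V_*$ there are a rule and a function $q\in C^2(\R)$ such that $q'$ has compact support, $q\le0$ on $(-\infty,0]$, $q(\infty)\ge P_0$, and
\begin{equation}\label{super}
\frac{\sigma^2}2q'(w)+\beta q(w)+\calH_{\nu^w}(w,q(w))<\gamma,\qquad w\ge0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Denote the supremum in (a) by $V'$. Taking $p=0$ gives $V'\ge0$. Taking $\varphi=p\in\calP$ in \eqref{parts} gives $\int k\pi\ge\int(\calD p)\pi$ for every rule, so $V'\le V_*$. We construct $q$ and the rule for every $\gamma>V'$. Then \eqref{parts} with $\varphi=q$ gives $V_*\le\gamma$, which proves both parts.

\smallskip\noindent{\it Step 1: shooting.} Fix $\gamma_0\in(V',\gamma)$. By Peano's theorem, the problem
\[
\calD p=\gamma_0,\qquad p(0)=0,
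\]
has a maximally extended $C^1$ solution in $\R_+\times(-\infty,\bar p)$. It has $p'(0)>0$. We claim that $p(w)>0$ for $w>0$, and that $\sup p=\bar p$.

We use the following observation. Let $\tilde p\ge0$ be Lipschitz and compactly supported in $\R_+$, with $\tilde p(0)=0$, $\max\tilde p<\bar p$ and $\calD\tilde p\ge\gamma_1$ a.e. Then $V'\ge\gamma_1$. To see this, extend $\tilde p$ by zero and average it over $[w,w+\delta]$ with a smooth kernel. The result belongs to $\calP$. By Lemma \ref{lemH}(b), it satisfies the inequality on $\R_+$ up to an error that vanishes with $\delta$.

Suppose that $p$ has a first positive zero $w_1$. Then $p'(w_1)\le0$, so $\calH(w,0)\ge\calH(w_1,0)\ge\gamma_0$ for $w\ge w_1$. The observation, applied to $p\one_{[0,w_1]}$, gives $V'\ge\gamma_0$, a contradiction.

Suppose next that $\sup p<\bar p$. Then $p$ is bounded and defined on all of $\R_+$. Choose $w_1$ with $\calH(w_1,0)\ge\gamma_0$, and let $\theta(w)=(1-\delta(w-w_1)^+)^+$. Concavity of $\calH$ in $p$ gives, a.e.,
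\[
\calD(\theta p)\ge\theta\gamma_0+(1-\theta)\calH(w,0)+\frac{\sigma^2}2\theta'p\ge\gamma_0-\frac{\sigma^2}2\delta\sup p .
\]
For small $\delta$ this again contradicts $\gamma_0>V'$. The claim follows.

\smallskip\noindent{\it Step 2: a piecewise $C^1$ supersolution.} We find a Lipschitz, piecewise $C^1$ function $q_0$ on $\R_+$ with $q_0(0)=0$ and $q_0'(0)>0$. It is eventually equal to a constant $P\ge P_0+1$, and it satisfies $\calD q_0<\gamma$ with either one-sided derivative. Note that $\calH_{\nu^\circ}(w,P_0)\to-\infty$ as $w\to\infty$, by \eqref{P0}.

If $\bar p=\infty$, take $P=P_0+1$ and choose $w_2$ such that $|\beta|P+\calH_{\nu^\circ}(w,P_0)\le0$ for $w\ge w_2$. Let $\psi=P$ on $[w_2,\infty)$, and extend $\psi$ continuously to $[0,w_2]$ by solving $\sigma^2\psi'/2=-|\beta|\psi-\calH(w,0)$. Then $\psi$ is bounded, $\psi\ge P$ and $\calD\psi\le0$. The unbounded function $p$ meets $\psi$. Let $q_0$ equal $p$ up to the first meeting point and $\psi$ afterwards.

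If $\bar p<\infty$, choose $w_2>0$ with $p<\bar p/2$ on $[0,w_2]$. For $\delta\in(0,\bar p/2)$ choose $w_3>w_2$ with $p(w_3)>\bar p-\delta$. On $[0,w_3]$ let $q_0(w)=p(w)+\delta\min(w/w_2,1)$. Since $\calH$ is nonincreasing in $p$, we have $\calD q_0\le\gamma_0+\delta(\sigma^2/(2w_2)+|\beta|)$, which is less than $\gamma$ for small $\delta$. Beyond $w_3$, let $q_0$ rise linearly to some $P\ge P_0+1$ and then stay constant. There $q_0>\bar p$, so $\calD q_0=-\infty$.

\smallskip\noindent{\it Step 3: smoothing.} Choose $w_4$ such that $q_0=P$ and $|\beta|P+\calH_{\nu^\circ}(\cdot,P_0)\le0$ on $[w_4,\infty)$. Extend $q_0$ by zero to the left and mollify it at scale $\delta$. Subtract the maximum of the mollified function over $(-\infty,0]$, and call the result $q$. Then $q\to q_0$ uniformly as $\delta\to0$, and $q'$ is a local average of $q_0'$. For small $\delta$, \eqref{super} holds on $[w_4+1,\infty)$ with $\nu^w=\nu^\circ$.

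For each $w\in[0,w_4+1]$, some profile $\nu$ makes \eqref{super} true for $q_0$ at $w$, with the larger of the one-sided derivatives. Since $\calH_\nu$ is continuous, the same $\nu$ makes \eqref{super} true for $q$ on a fixed neighborhood of $w$, for all small $\delta$. A finite subcover defines the rule.
\end{proof}

\section{Asymptotic optimality of the due-date policy}

\subsection{The due-date policy and the main result}

The policy is specified by a rule, a level $R$ and a review period $L$. At time $kL$, $k=0,1,\dots$, the DM observes $w=X(kL)$. She then assigns a \emph{lead time} to each customer who arrives in $(kL,(k+1)L]$.
\begin{itemize}
\item If $w>R+1$, all lead times are $0$.
\item If $w\le R+1$, let $\nu=\nu^w$. A fraction $\nu_i(\{a\})$ of the class-$i$ arrivals receives the lead time $wa$. Each arrival is given the atom that is furthest behind its share, so all counts stay within a bounded distance of their shares.
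\end{itemize}
The due date of a customer is the arrival time plus the lead time. The server never idles while someone waits. It serves customers from earlier review periods first and, within a period, the earliest due date first, with ties broken by arrival time. If the rule takes values in $\calN_\fifo$, this policy belongs to $\calA_\fifo$.

\begin{theorem}\label{thm}
For $*\in\{\all,\fifo\}$,
\[
\lim_{\eps\to0}V^\eps_*=V_* .
\]
Moreover, for every $\gamma>V_*$ there are a rule with values in $\calN_*$ and numbers $R,L$ whose due-date policy $u$ satisfies $\limsup_{\eps\to0}J^\eps(u)\le\gamma$. Letting these parameters vary slowly enough with $\eps$ therefore gives an asymptotically optimal family.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $c_i\equiv0$ for all $i$. Then $V_\all$ equals the value $V_\fifo$ of the problem in which each $H_i$ is replaced by its greatest convex minorant $\hat H_i$. In particular:
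\begin{enumerate}
\item[(a)] if all $h_i$ are nondecreasing, then $V_\all=V_\fifo$;
\item[(b)] if all $h_i$ are nonincreasing, then $V_\all$ is the value for exponential patience with the rates $h_i(\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\hat H_i$ is $C^1$ and its derivative tends to $h_i(\infty)$, so Assumption \ref{ass} holds for it. Also, $\hat H_i(z)$ is the infimum of $\int H_i\,d\mu$ over finitely supported probability measures $\mu$ with mean $z$. For $p\le p_*$ all the coefficients $r_i-m_ip$ are nonnegative. Hence the two problems have the same $\calH(w,p)$ for $p\le p_*$, and $\calH(w,p_*)=0$. Both have $\bar p\ge p_*$, and both values are at least $\beta p_*$.

Let $p\in\calP$ satisfy $\inf_{\R_+}\calD p>\beta p_*$ in one of the problems. Then $p<p_*$ on $\R_+$. Otherwise, at the largest $w$ with $p(w)=p_*$ we would have $p'(w)\le0$, and so $\calD p(w)\le\beta p_*$. After a modification on $(-\infty,0)$, $p$ is thus a test function for the other problem, with the same $\calD p$. Proposition \ref{prop}(a) shows that the values are equal. In case (a) $\hat H_i=H_i$, and in case (b) $\hat H_i(a)=h_i(\infty)a$.
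\end{proof}

The two limits do differ in general. With one class and $c_1\equiv0$, a rule costs $p_*(\beta+\sigma^2\pi(0)/2)$. If $h_1$ is strictly decreasing, replacing $H_1$ by $\hat H_1$ strictly lowers $\pi(0)$, so $V_\all<V_\fifo$.

Section \ref{sec:est} collects the estimates common to both halves of the proof of Theorem \ref{thm}. The lower and upper bounds follow in Sections \ref{sec:low} and \ref{sec:up}.

\subsection{Estimates for general controls}\label{sec:est}

For a process $Z$ let $\av(Z)=T^{-1}\E\int_0^TZ(t)\,dt$. Given a family of controls indexed by $\eps$, we write $o(1)$ for a term whose absolute value has $\limsup_{\eps\to0}\limsup_{T\to\infty}$ equal to $0$. The family is called \emph{tame} if $\limsup_{\eps\to0}\limsup_{T\to\infty}\av(\Theta)<\infty$. A family with bounded costs is tame, because $r_{\min}>0$.

Fix $\eps$ for a moment. Patience times have exponential tails, so the expected number of waiting customers is bounded in time. The expected cost and number of events in a unit interval are then bounded too, and we may let $T$ run through the multiples of any given number. Moreover, $Y_0(T),\dots,Y_I(T)$ are bounded by the largest variable revealed by time $T$, whose mean is $O(\sqrt T)$. Hence
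\begin{equation}\label{WT}
\E|W(T)|/T\to0\qquad\text{as }T\to\infty .
\end{equation}

Fix $L\ge\max(1,a_0)$. Consider the blocks $B_k=[kL,(k+1)L]$ and $\hat B_k=[(k-1)^+L,(k+1)L]$. Let $e_k$ be the sum of $\eps L$ and the following four quantities:
\begin{enumerate}
\item $\max_i\sup_{s,t\in\hat B_k}|\eps(A_i(t)-A_i(s))-\la_i(t-s)|$;
\item the sum of the oscillations of $M^A$ and $M^S$ on $B_k$;
\item $\sup_{B_k}(Y_0+\dots+Y_I)$;
\item $\eps$ times the number of customers who arrive in $\hat B_k$ with patience at most $2L$.
\end{enumerate}
Let $n_k$ be $\eps$ times the number of arrivals and service starts in $B_k$. Let $d_k$ be the idle time in $B_k$ plus $\eps$ times the number of customers who renege in $B_k$. In $\av(\cdot)$ we regard these sequences as step functions of time. For $t\in B_k$,
\begin{equation}\label{young}
|W(t)-X(t)|\le\kappa e_k,\qquad \xi_i(t)([0,a_0])\le\la_ia_0+\kappa e_k .
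\end{equation}

Given a small $\delta>0$, call $B_k$ \emph{good} if $e_k+d_k\le\delta$ and \emph{bad} otherwise. By \eqref{W}, on a good block
\begin{equation}\label{flat}
|W(t)-w|+|X(t)-w|\le\kappa\delta\le1,\qquad\text{where }w=X(kL).
\end{equation}

\begin{lemma}\label{lemnoise}
Uniformly over admissible controls, $\E n_k^2\le\kappa_L$ and $\limsup_T\av(e^3)\le\kappa_L\eps^{3/2}$. For a tame family,
\begin{equation}\label{bad}
\av\big((1+e+n)\one_{\rm bad}\big)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider the class-$i$ arrivals, or the class-$i$ service starts, in a block. Their number is at most the number of newly revealed interarrival, or service, times needed for their sum to exceed $L$. This is a stopping time for an i.i.d.\ sequence, and its $j$-th moment is at most $\kappa_L\eps^{-j}$ for $j\le3$. The bound on $n_k$ follows. Burkholder's inequality for stopped random walks \cite[Chapter 1]{Gut} bounds the third moment of item 2 by $\kappa_L\eps^{3/2}$.

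An interarrival or service interval of length $v$ meets at most $2+v/L$ blocks. Sum $v^3(2+v/L)$ over the intervals begun by time $T$, and apply Wald's identity. This bounds the average third moment of item 3 by $\kappa_L\eps^2$.

The class-$i$ part of $M^A(t)$ equals $\eps m_iA_i(t)-(1+\eps\beta_i)\rho_i(t+Y_i(t)-Y_i(0))$. So the same estimates control item 1. In item 4, each class-$i$ arrival is counted independently with probability at most $\eps H_i(2L)$. The third moment of that item is therefore at most $\kappa_L\eps^3$.

For a tame family, take expectations in \eqref{W} and use \eqref{WT}. The long-run fraction of idle time is then $O(\eps)$, so $\av(d)=o(1)$. Markov's inequality gives $\av(\one_{\rm bad})=o(1)$, and the Cauchy--Schwarz inequality gives \eqref{bad}.
\end{proof}

The next lemma rewrites the cost in terms of net costs. For $p\in C^2(\R)$ with compactly supported derivative, put
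\[
\Lambda_p(t)=\frac{\sigma^2}2p'(W(t))+\beta p(W(t))+\sum_i\big\langle g_i(\cdot;p(W(t))),\xi_i(t)\big\rangle .
\]

\begin{lemma}\label{lemito}
For every admissible control and all large $T$,
\begin{equation}\label{crude}
\Big|\av\Big(p(W)\sum_im_i\langle h_i,\xi_i\rangle\Big)-\eps^{-1}\av\big(p(W)\one_{\rm idle}\big)\Big|\le\kappa+\kappa\eps\av(\Theta).
\end{equation}
For a tame family,
\begin{equation}\label{ito}
\av\Big(\sum_i\langle c_i+r_ih_i,\xi_i\rangle\Big)=\av(\Lambda_p)+\eps^{-1}\av\big(p(W)\one_{\rm idle}\big)+o(1).
\end{equation}
\end{lemma}

The upper limit in $T$ of the left side of \eqref{ito} is $J^\eps$.

\begin{proof}
Let $f'=p$, and write $f(W(T))-f(W(0))$ as an integral plus a sum of jumps. Expand to second order at arrivals and service starts, where the jump is centered and independent of the past. Each remainder has mean $O(\eps^3)$, and there are $O(T/\eps)$ such jumps on average. Expand to first order when a customer reneges; the remainder is $O(\eps^2)$. Take expectations, divide by $\eps T$ and use \eqref{WT}. Up to a term that vanishes as $T\to\infty$,
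\[
\av\Big(p(W)\sum_im_i\langle h_i,\xi_i\rangle\Big)=\av(\beta p(W))+\eps^{-1}\av\big(p(W)\one_{\rm idle}\big)+Q+O(\eps)(1+\av(\Theta)),
\]
where
\[
Q=\frac{\eps}{2T}\,\E\sum_i\Big[\rho_i^2\Var\tau_{i,1}\sum_{\text{class-$i$ arrivals}}p'(W-)+\Var S_{i,1}\sum_{\text{class-$i$ starts}}p'(W-)\Big].
\]
Here the inner sums run over events up to time $T$, and $W-$ is the value just before the event. Since $|Q|\le\kappa$, we obtain \eqref{crude}. For \eqref{ito} it remains to show that $Q=\av(\sigma^2p'(W)/2)+o(1)$.

On each block, compare $\eps$ times each inner sum with $\la_i\int_{B_k}p'(W)\,dt$. On a bad block the difference is at most $\kappa(L+n_k)$, which is negligible by \eqref{bad}. On a good block $p'(W)$ varies by at most $\kappa\delta$, so the difference for arrivals is at most $\kappa_L\delta$.

For the starts, we may assume that $p'(W)$ does not vanish throughout the block. Then $X\le\kappa$ on it, by \eqref{flat}. Starts equal arrivals, less reneging customers, less the increase of the queue. So $\eps$ times the number of class-$i$ starts is within $\kappa$ of $\la_iL$, and the difference is at most $\kappa+\kappa_L\delta$. Altogether
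\[
|Q-\av(\sigma^2p'(W)/2)|\le\kappa/L+\kappa_L\delta+o(1).
\]
Let $\delta\to0$ and then $L\to\infty$.
\end{proof}

Since $h_i$ may be unbounded, we need control over old customers. Say that a control has \emph{overtaking at most $\ell$} if no customer enters service while a customer of the same class who arrived more than $\ell$ earlier is waiting. Given $\ell$ and $R$, put
\[
\bar a=a_0+\ell+\frac{R+3}{\rho_{\min}},\qquad
\Theta^{\rm old}(t)=\one_{\{W(t)\le R+2\}}\sum_i\langle h_i\one_{(\bar a,\infty)},\xi_i(t)\rangle .
\]

\begin{lemma}\label{lemage}
Let $L\ge\bar a$, and consider controls with overtaking at most $\ell$. There is $\delta_0>0$ such that, if $e_k\le\delta_0$, no waiting customer is older than $\bar a$ at any $t\in B_k$ with $W(t)\le R+2$. Moreover, $\av(\Theta^{\rm old})=o(1)$.
\end{lemma}

\begin{proof}
Suppose that a class-$i$ customer older than $\bar a$ is waiting at time $t\in B_k$. Then no class-$i$ customer who arrived in $(t-\bar a+\ell,t]$ has entered service. Those among them who reneged had patience at most $2L$. Hence
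\[
W(t)\ge\rho_i(\bar a-\ell)-\kappa e_k\ge R+3-\kappa e_k,
\]
which proves the first assertion.

Next, $\E\int_{B_k}\Theta^{\rm old}dt$ is the expected number of customers older than $\bar a$ who renege in $B_k$ while $W\le R+2$. This number is zero if $e_k\le\delta_0$. In any case it is at most the number of customers waiting at the first time in $B_k$ at which $W\le R+2$, plus the later arrivals in $B_k$. That is at most $\kappa_L(1+e_k)/\eps$. Thus $\av(\Theta^{\rm old})\le\kappa_L\eps^{-1}\av(e^3)=o(1)$.
\end{proof}

We shall also use an elementary consequence of uniform continuity. Take two measures on $[0,\bar a]$ of mass at most $\kappa$, whose distribution functions differ by at most $\kappa\delta$. Then their integrals of $g_i(\cdot;p)$ differ by at most $\omega(\delta)$, uniformly over bounded $p$.

\subsection{Lower bound}\label{sec:low}

Fix $p\in\calP$ and let $\gamma=\inf_{w\ge0}\calD p(w)$. By Proposition \ref{prop}(a), it suffices to prove that $\liminf J^\eps\ge\gamma$ for controls in $\calA_*$ with bounded costs, along any sequence $\eps\to0$. Such a family is tame. Since $p\ge0$, \eqref{ito} reduces the task to bounding $\av(\Lambda_p)$ from below.

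Choose $R$ such that $p$ vanishes on $[R,\infty)$. On a good block with $w=X(kL)>R+1$, \eqref{young} and \eqref{flat} give
\[
\Lambda_p\ge r_{\min}h_0\sum_i\xi_i((a_0,\infty))\ge r_{\min}h_0\,(R/m_{\max}-\kappa),
\]
where $\kappa$ does not depend on $R$. Enlarge $R$ so that the right side is at least $\gamma$. It remains to treat the bad blocks and the good blocks with $w\le R+1$. Note that $\Lambda_p\ge0$ whenever $W\ge R$.

\subsubsection{Service in order of arrival}

Here Lemma \ref{lemage} applies with $\ell=0$; take $L\ge\bar a$ and $\delta\le\delta_0$. On every block $\Lambda_p\ge-\kappa(1+e_k)-\kappa\Theta^{\rm old}$. So the bad blocks contribute at least $-o(1)$.

Consider a time $t$ in a good block with $w\le R+1$. Let $z_i\le\bar a$ be the age of the oldest waiting class-$i$ customer, with $z_i=0$ if there is none. All later class-$i$ arrivals are still waiting, except those who reneged, and these are counted in $e_k$. Hence
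\[
\big|\xi_i(t)([0,a])-\la_i\min(a,z_i)\big|\le\kappa\delta\qquad\text{for all }a\ge0 .
\]
In particular $|\sum_i\rho_iz_i-w|\le\kappa\delta$. Using \eqref{flat} and the continuity of $\calH$, we get
\[
\sum_i\big\langle g_i(\cdot;p(W(t))),\xi_i(t)\big\rangle\ge\sum_i\la_iG_i(z_i;p(w))-\omega(\delta)\ge\calH(w,p(w))-\omega(\delta).
\]
Thus $\Lambda_p(t)\ge\gamma-\omega(\delta)$, and $\av(\Lambda_p)\ge\gamma-\omega(\delta)-o(1)$. Let $\delta\to0$.

\subsubsection{Service in arbitrary order}

Since $\max p<\bar p$, the functions $g_i(\cdot;p(W))$ are bounded below by a constant. So $\Lambda_p\ge-\kappa(1+e_k)$ on every block, and the bad blocks contribute at least $-o(1)$.

Fix $\eta>0$ and consider a good block with $w\le R+1$. Take $y,\hat g_i,\phi_i$ from Lemma \ref{lemH}(c) at the point $(w,p(w))$. Replacing $W(t)$ by $w$ in $\Lambda_p(t)$ changes it by at most $\kappa\delta(1+\Theta(t))$. Also,
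\[
\sum_i\big\langle g_i(\cdot;p(w)),\xi_i(t)\big\rangle=yX(t)+\sum_i\langle\hat g_i,\xi_i(t)\rangle .
\]
We integrate the last sum over the block one customer at a time.
\begin{itemize}
\item A class-$i$ customer who arrives during the block and waits $a$ units of time within it contributes $\eps\int_0^a\hat g_i\ge\eps\phi_i$. There are at most $(\la_iL+\delta)/\eps$ such customers.
\item A customer already waiting at time $kL$ contributes at least $-\eps(\eta L+\kappa a_\eta)$, whatever the initial age. There are at most $\kappa/\eps$ such customers.
\end{itemize}
Since $\sum_i\la_i\phi_i\ge\calH(w,p(w))-yw$ and $|X(t)-w|\le\kappa\delta$, it follows that
\[
\int_{B_k}\sum_i\big\langle g_i(\cdot;p(w)),\xi_i(t)\big\rangle dt\ge L\,\calH(w,p(w))-\kappa(\delta L+\eta L+a_\eta).
\]
Summing over the blocks gives
\[
\av(\Lambda_p)\ge\gamma-\kappa(\delta+\eta+a_\eta/L)-\kappa\delta\av(\Theta)-o(1).
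\]
By tameness, we may let $\delta\to0$, then $L\to\infty$, and then $\eta\to0$. In both cases we have proved that $\liminf_{\eps\to0}V^\eps_*\ge V_*$.

\subsection{Upper bound}\label{sec:up}

Fix $\gamma>V_*$, and take $q$ and the rule from Proposition \ref{prop}(b). Let $P=q(\infty)$, and choose $R$ such that $q=P$ on $[R,\infty)$. If $t\in B_k$ and $W(t)\ge R$, then \eqref{P0} and \eqref{young} give, under any control,
\[
\Lambda_q(t)\le\beta P-h_0R/m_{\max}+\kappa(1+e_k),
\]
with $\kappa$ independent of $R$. We enlarge $R$ so that
\begin{equation}\label{tail}
\Lambda_q(t)\le\kappa e_k\qquad\text{whenever }W(t)\ge R .
\end{equation}

Consider the due-date policy with this rule and this $R$. Let $\ell$ be an upper bound on its lead times; it does not depend on $L$. The policy has overtaking at most $\ell$. Take $L\ge\bar a$ and $\delta\le\delta_0$. Since $c_i\le K_0h_i$ beyond $\bar a$, \eqref{tail} yields, on every block,
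\begin{equation}\label{env}
\Lambda_q\le\kappa(1+e_k)+\kappa\Theta^{\rm old}.
\end{equation}

\subsubsection{A bound on the reneging rate}

The server idles only when the system is empty. Then $W\le0$, so $q(W)\one_{\rm idle}\le0$. Therefore \eqref{crude} gives
\[
Pm_{\min}\av\big(\Theta\one_{\{W\ge R\}}\big)\le\kappa+\kappa\av\big(\Theta\one_{\{W<R\}}\big)+\kappa\eps\av(\Theta).
\]
On the other hand, $\Theta\one_{\{W<R\}}\le\kappa(1+e_k)+\Theta^{\rm old}$, whose average is bounded by Lemmas \ref{lemnoise} and \ref{lemage}. The quantity $\av(\Theta)$ is finite, since no more customers renege than arrive. For small $\eps$ the last term can thus be absorbed on the left, and the family is tame. Consequently \eqref{bad} and \eqref{ito} apply.

\subsubsection{State-space collapse}

\begin{proposition}\label{ssc}
Let $B_k$ be a good block with $w=X(kL)\le R+1$, and let $\nu=\nu^w$. For $t\in[kL+\ell,(k+1)L]$, $i\in[I]$ and $z\ge0$,
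\[
\Big|\xi_i(t)([0,z])-\la_i\int\min(z,wa)\,\nu_i(da)\Big|\le\kappa\delta .
\]
\end{proposition}

\begin{proof}
Fix $t$. Call a customer \emph{urgent} if the customer arrived by time $kL$, or arrived later and has due date at most $t$. During $(kL,t]$ urgent customers have priority over all others. Let $Z(s)$ be the mean work of the urgent customers waiting at time $s$. We first show that $Z(t)\le\kappa\delta$.

Suppose that $Z>0$ on $(s,t]$. Then the server is busy on that interval and starts only urgent customers. Their mean work is
\[
t-s+Y_0(t)-Y_0(s)-\big(M^S(t)-M^S(s)\big)\ge t-s-\kappa\delta .
\]
The mean work of all arrivals in $(s,t]$ is at most $t-s+\kappa\delta$, because $\sum_i\rho_i=1$. If $Z$ vanishes somewhere in $[kL,t]$, take $s$ to be the supremum of such times. Then $Z(s)\le\kappa\eps$, and so $Z(t)\le\kappa\delta$.

If $Z$ does not vanish, take $s=kL$, so that $Z(s)=w$. A new customer with lead time $wa$ is urgent exactly when the arrival time is at most $t-wa$. Since $t-s\ge\ell$, the urgent arrivals have mean work at most
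\[
\sum_i\rho_i\int(t-s-wa)\,\nu_i(da)+\kappa\delta=t-s-w+\kappa\delta .
\]
Again $Z(t)\le\kappa\delta$.

Now let $\mathcal S$ be the set of non-urgent customers who have arrived by time $t$, whether or not they are still waiting. For the lead time $wa$, these are the customers who arrived in $(t-wa,t]$. So the age measures of $\mathcal S$ satisfy the asserted estimate, and the mean work of $\mathcal S$ is at most $w+\kappa\delta$. The members of $\mathcal S$ who are still waiting have mean work $X(t)-Z(t)\ge w-\kappa\delta$, by \eqref{flat}. Hence $\mathcal S$ and the set of waiting customers differ by at most $\kappa\delta/\eps$ customers, and the estimate carries over to $\xi_i(t)$.
\end{proof}

\subsubsection{Convergence of the cost}

On a good block with $w\le R+1$, Lemma \ref{lemage} shows that all ages are at most $\bar a$. For $t\ge kL+\ell$ in such a block, Proposition \ref{ssc}, \eqref{flat} and \eqref{super} give
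\[
\Lambda_q(t)\le\frac{\sigma^2}2q'(w)+\beta q(w)+\sum_i\la_i\int G_i(wa;q(w))\,\nu^w_i(da)+\omega(\delta)\le\gamma+\omega(\delta).
\]
During the first $\ell$ units of time of the block, $\Lambda_q\le\kappa$ by \eqref{env}. On a good block with $w>R+1$, \eqref{tail} gives $\Lambda_q\le\kappa\delta$. The bad blocks contribute at most $o(1)$, by \eqref{env}, \eqref{bad} and Lemma \ref{lemage}. Since $\gamma>0$,
\[
\av(\Lambda_q)\le\gamma+\omega(\delta)+\kappa\ell/L+o(1).
\]
The idleness term in \eqref{ito} is nonpositive. Letting $\delta\to0$, we conclude that the due-date policy satisfies
\[
\limsup_{\eps\to0}J^\eps\le\gamma+\kappa\ell/L .
\]
Here $\gamma>V_*$ is arbitrary, and $L$ can be taken as large as we wish after $\gamma$ is chosen. Together with Section \ref{sec:low}, this proves Theorem \ref{thm}. \qed

\end{document}
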